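# Arrows are homotopy classes of normalisers: a short proof of the Carlsen–Ruiz–Sims–Tomforde reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graded locally compact Hausdorff étale groupoid in which the interior of the trivially graded isotropy is torsion-free and abelian. We show that the arrows with source $x$ are the path components of the space of homogeneous normalisers in $C_r^*(G)$ that do not vanish at $x$. This gives a short, self-contained proof of the reconstruction theorem of Carlsen, Ruiz, Sims and Tomforde, without second countability.

## 1. Results

Let $G$ be a locally compact Hausdorff étale groupoid with unit space $X$, and write $G_x=s^{-1}(x)$. Let $c\colon G\to\Gamma$ be a continuous homomorphism to a discrete group. Put
$$I=\operatorname{int}\{\gamma\in G: r(\gamma)=s(\gamma),\ c(\gamma)=1\},\qquad I_x=I\cap G_x .$$
Then $I$ is an open subgroupoid. We assume throughout:
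$$\text{every group } I_x \text{ is torsion-free and abelian.}\tag{$*$}$$

Let $A=C_r^*(G)$ and $D=C_0(X)$. Let $\delta_c\colon A\to A\otimes C_r^*(\Gamma)$ be the usual coaction, with $\delta_c(f)=f\otimes\lambda_g$ for $f\in C_c(c^{-1}(g))$. Elements of $A_g=\{a:\delta_c(a)=a\otimes\lambda_g\}$ have *degree* $g$. The set of *homogeneous normalisers* is
$$N=\Big\{n\in\bigcup_gA_g:\ nDn^*\cup n^*Dn\subseteq D\Big\}.$$
It is closed under products and adjoints. Since $D$ contains an approximate unit for $A$, we have $n^*n,nn^*\in D$ for $n\in N$. Give
$$N_x=\{n\in N:(n^*n)(x)>0\}$$
the norm topology.

A *bump at* $\gamma$ is a function $f\in C_c(G)$ with $f(\gamma)\ne0$ such that $\{f\neq0\}$ is a bisection on which $c$ is constant. Such a function lies in $N_{s(\gamma)}$. The product of bumps at composable arrows $\gamma,\zeta$ is a bump at $\gamma\zeta$, and the adjoint of a bump at $\gamma$ is a bump at $\gamma^{-1}$.

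For second-countable groupoids, the following is the main theorem of [CRST] (Theorem 6.2 and Proposition 6.5 there).

**Theorem 1.** *Let $(G,c)$ and $(G',c')$ be $\Gamma$-graded groupoids as above, both satisfying $(*)$.*

1. *An isomorphism of topological groupoids $\kappa\colon G'\to G$ with $c\circ\kappa=c'$ induces a $*$-isomorphism $\phi\colon A\to A'$, given on $C_c(G)$ by $\phi(f)=f\circ\kappa$, such that*
$$\phi(D)=D',\qquad \delta_{c'}\circ\phi=(\phi\otimes\mathrm{id})\circ\delta_c .$$
2. *Conversely, for every $*$-isomorphism $\phi$ with these two properties there is an isomorphism $\kappa\colon G'\to G$ with $c\circ\kappa=c'$ whose restriction to $X'$ is the homeomorphism induced by $\phi|_D$.*
3. *The formula $\theta(\gamma)=[f,s(\gamma)]$, where $f$ is any bump at $\gamma$, defines an isomorphism of graded topological groupoids from $G$ onto the extended Weyl groupoid $\mathcal H(A,D,\delta_c)$.*

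The definition of $\mathcal H(A,D,\delta_c)$ is recalled in Section 5. We deduce Theorem 1 from the following statement.

**Theorem 2.** *For each $x\in X$, sending $\gamma$ to the path component of a bump at $\gamma$ defines a bijection*
$$G_x\longrightarrow\pi_0(N_x).$$

### Previous work

Reconstruction from normalisers is due to Kumjian [K] for principal groupoids and to Renault [R2] for topologically principal ones. Brownlowe, Carlsen and Whittaker [BCW] introduced an extended Weyl groupoid for graph algebras. The use of gradings comes from Ara, Bosa, Hazrat and Sims [ABHS]. The idea of recovering torsion-free abelian isotropy from components of unitary groups, which we also use, is from [BCW] and [CRST].

The only proof of the full theorem that I know is that of [CRST], together with the corrigendum by Carlsen, Duwenig, Ruiz and Sims [CDRS]. The corrigendum supplies a semicontinuity statement needed in [CRST, Lemma 5.2]. Steinberg [S] proved an algebraic analogue for ample groupoids. Bice and Clark [BC] unified many reconstruction theorems, but note that their result does not recover all of this one [BC, Remark 6.8].

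### What is new

To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. The proof is simpler in two ways.

* **Homotopy replaces the four-part equivalence relation of [CRST].** Section 4 of that paper verifies that the relation is an equivalence relation, respects products and inverses, and yields an étale topology. Here products and inverses are respected because paths can be multiplied and adjoined, and the topology is recovered because $[0,1]$ is compact. Part 2 of Theorem 1 needs no auxiliary groupoid.
* **One elementary estimate replaces [CRST, Section 5] and [CDRS].** Lemma 5 below uses only the Cauchy–Schwarz inequality and Parseval's identity. We need no $C^*$-bundles, no amenability theory, and no identification of the relative commutant with $C_r^*(I)$.

No result of [CRST] or [CDRS] is used. Their construction of $\mathcal H$ for abstract triples $(A,D,\delta)$ is a separate result, which we neither need nor reprove. Our inputs are textbook facts about $C^*$-algebras, Pontryagin duality and the regular representations of $G$.

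## 2. Three lemmas

Elements of $A$ may be regarded as functions in $C_0(G)$, with product and adjoint given by the usual convolution formulas. The regular representation $\rho_x(a)$ on $\ell^2(G_x)$ has matrix entries $a(\gamma\zeta^{-1})$. See [R1, Proposition II.4.2]; these facts follow by continuity from $C_c(G)$ and require no countability. Write $\operatorname{supp}a$ for the *open* set $\{a\ne0\}$. For $d\in D$ or $d=1$,
$$(a^*da)(x)=\sum_{\gamma\in G_x}d(r(\gamma))\,|a(\gamma)|^2.\tag{1}$$

Slicing $\delta_c(a)$ by evaluation at $\gamma$ gives $a(\gamma)\lambda_{c(\gamma)}$. These slices separate points of the minimal tensor product, because the evaluations are the matrix coefficients of $\bigoplus_x\rho_x$. Hence $A_g=\{a:\operatorname{supp}a\subseteq c^{-1}(g)\}$.

We have $(da-ad)(\gamma)=\big(d(r(\gamma))-d(s(\gamma))\big)a(\gamma)$. Since supports are open, the relative commutant of $D$ in $A_1$ is therefore
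$$B=\{b\in A:\operatorname{supp}b\subseteq I\}.$$

### Restriction to cosets

Let $K_x$ be the compact dual of $I_x$, with Haar probability measure. We regard elements of $I_x$ as characters of $K_x$, so that $C_r^*(I_x)=C(K_x)$. For $\gamma\in G_x$ and $a\in C_c(G)$ put
$$a_\gamma=\sum_{\eta\in I_x}a(\gamma\eta)\,\eta\in C(K_x).$$
As a convolution operator, $a_\gamma$ is the block of $\rho_x(a)$ from $\ell^2(I_x)$ to $\ell^2(\gamma I_x)$. So $a\mapsto a_\gamma$ extends to a linear contraction $A\to C(K_x)$, and $a_\gamma$ has Fourier coefficients $a(\gamma\eta)$. Comparing Fourier coefficients gives, for $a,m\in A$, $b\in B$ and $\eta\in I_x$,
$$a_{\gamma\eta}=\eta^{-1}a_\gamma,\qquad (ab)_\gamma=a_\gamma b_x,\tag{2}$$
$$(a^*m)_x=\overline{a_\gamma}\,m_\gamma\quad\text{if }\operatorname{supp}m\cap G_x\subseteq\gamma I_x.\tag{3}$$

Also $(a^*)_x=\overline{a_x}$. Thus $b\mapsto b_x$ is a $*$-homomorphism $B\to C(K_x)$, and it sends $d\in D$ to the constant $d(x)$. It is onto, since bumps supported in $I$ yield every character. These homomorphisms separate the points of $B$. Hence $B$ is commutative and $\|b\|=\sup_x\|b_x\|_\infty$.

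The first lemma is essentially due to Kumjian and Renault [K, R2].

**Lemma 3.** *Let $n\in N$ and $S=\operatorname{supp}n$. Two arrows in $S$ have the same source if and only if they have the same range. Consequently $S^{-1}S\subseteq I$.*

*Proof.* Suppose $\gamma,\zeta\in S\cap G_x$ have different ranges. Choose $d,d'\ge0$ in $D$ with $dd'=0$, $d(r(\gamma))>0$ and $d'(r(\zeta))>0$. By (1), the functions $n^*dn,\ n^*d'n\in D$ are both positive at $x$. But their product is $n^*d(nn^*)d'n=0$, because $nn^*\in D$. This is a contradiction. For the converse, apply the same argument to $n^*$.

So $S^{-1}S$ consists of isotropy. It is open and $c=1$ on it, so it lies in $I$. ∎

Thus $\alpha_n(s(\gamma))=r(\gamma)$, for $\gamma\in S$, defines an injective map on $s(S)=\{x:n\in N_x\}$. By (1),
$$(n^*dn)(x)=d(\alpha_n(x))\,(n^*n)(x)\qquad(d\in D,\ x\in s(S)).\tag{4}$$
So $\alpha_n$ is Kumjian's partial homeomorphism, and it is determined by $n$ and $D$.

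Call $e^h$, with $h$ continuous and complex-valued, an *exponential*. On a compact space the exponentials form a group, which contains every continuous $v$ with $\|v-1\|_\infty<1$. The next lemma is the classical theorem of Bohr and van Kampen ([vK], [HM, Theorem 8.57]). We include a proof.

**Lemma 4.** *If $u\in C(K_x)$ is nowhere zero, then $\eta^{-1}u$ is an exponential for exactly one $\eta\in I_x$.*

*Proof.* Choose a trigonometric polynomial $p$ with $\|p/u-1\|_\infty<1$. For existence it suffices to treat $p$. Its frequencies generate a group isomorphic to some $\mathbb Z^k$. So $p$ comes from a nowhere zero function on the quotient $\mathbb R^k/\mathbb Z^k$ of $K_x$. On $\mathbb R^k$ this function has a continuous logarithm $L$. Translation by the $j$th basis vector changes $L$ by a constant $2\pi i m_j$ with $m_j\in\mathbb Z$. Hence $L(t)-2\pi i\,m\cdot t$ is periodic, and $p$ is a character times an exponential.

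For uniqueness, suppose a character $\eta$ equals $e^h$. We may take $h(1)=0$. The group $K_x$ is connected because $I_x$ is torsion-free. So the continuous $2\pi i\mathbb Z$-valued function $h(\chi\chi')-h(\chi)-h(\chi')$ vanishes. Then $h$ is a bounded homomorphism into $(\mathbb C,+)$, so $h=0$ and $\eta$ is trivial. ∎

The last lemma is the special case that we need of the semicontinuity proved in [CDRS]. Our proof uses the standard device of taking powers to compare $L^\infty$ and $L^p$ norms.

**Lemma 5.** *If $b\in B$ and $b_x=0$, then $\|b_y\|_\infty\to0$ as $y\to x$ in $X$.*

*Proof.* Given $\varepsilon>0$, choose $f\in C_c(G)$ with $\|b-f\|<\varepsilon$. Cover $\operatorname{supp}f$ by $M$ bisections, and fix $k\geq1$ with $(k+1)^M\le4^k$. Each $f_y$ has at most $M$ frequencies, so $(f_y)^k$ has at most $(k+1)^M$. By Cauchy–Schwarz and Parseval,
$$\|f_y\|_\infty^{2k}=\|(f_y)^k\|_\infty^2\le4^k\|(f_y)^k\|_2^2=4^k\|f_y\|_{2k}^{2k}.$$
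Thus $\|f_y\|_\infty\le2\|f_y\|_{2k}$. Since $\|b_y-f_y\|_\infty<\varepsilon$, we get
$$\|b_y\|_\infty\le2\|b_y\|_{2k}+3\varepsilon\qquad\text{for all }y\in X.$$
Finally, $\|b_y\|_{2k}^{2k}=\int\big((b^*b)^k\big)_y=(b^*b)^k(y)$ is continuous in $y$ and vanishes at $x$. ∎

## 3. Proof of Theorem 2

Let $n\in N_x$. By (1) and Lemma 3, the set $\operatorname{supp}n\cap G_x$ is nonempty and lies in a single left coset of $I_x$. We call this *the coset of $n$ at $x$*. For $\gamma$ in this coset, (3) shows that $|n_\gamma|^2$ is the positive constant $(n^*n)(x)$. For all other $\gamma\in G_x$ we have $n_\gamma=0$. By (2) and Lemma 4, we may therefore define the *winding arrow*
$$w_x(n)=\text{the unique }\gamma\in G_x\text{ for which }n_\gamma\text{ is an exponential.}$$
If $f$ is a bump at $\gamma\in G_x$, then $f_\gamma$ is a nonzero constant, so $w_x(f)=\gamma$. Theorem 2 now follows from three steps.

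**Step 1: $w_x$ is locally constant on $N_x$.** Let $\gamma=w_x(n)$. If $m\in N_x$ and $\|m-n\|<(n^*n)(x)^{1/2}$, then $\|m_\gamma/n_\gamma-1\|_\infty<1$. So $m_\gamma$ is an exponential and $w_x(m)=\gamma$.

**Step 2: any two bumps at $\gamma$ are joined by a path in $N_x$.** Since $\mathbb C\setminus\{0\}$ is path connected, we may assume that both equal $1$ at $\gamma$. Each is then joined to their pointwise product by a line segment consisting of bumps at $\gamma$.

**Step 3: every $n\in N_x$ is joined in $N_x$ to a bump at $\gamma=w_x(n)$.** For self-adjoint $h\in B$, the unitaries $e^{-ith}\in B+\mathbb C1$ commute with $D$. Hence $t\mapsto ne^{-ith}$ is a path in $N_x$. By (2),
$$(ne^{-ih})_\zeta=n_\zeta\,e^{-ih_{s(\zeta)}}\qquad(\zeta\in G).\tag{5}$$
We use such a path twice, first to remove the phase of $n$ at $x$ and then to remove it near $x$.

Rescale so that $|n_\gamma|=1$. Since $n_\gamma$ is an exponential and $B\to C(K_x)$ is onto, $n_\gamma=e^{ih_x}$ for some self-adjoint $h\in B$. Replacing $n$ by $ne^{-ih}$, we may assume that $n_\gamma=1$. In particular $\gamma\in\operatorname{supp}n$.

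Choose a bump $f$ with $\operatorname{supp}f\subseteq\operatorname{supp}n$ and $f=1$ on an open neighbourhood $U$ of $\gamma$. By Lemma 3, $b=f^*n$ lies in $B$. By (3), $b_{s(\zeta)}=n_\zeta$ for $\zeta\in U$. The function $f^*f\in D$ equals $1$ on $s(U)$. So Lemma 5, applied to $b-f^*f$, lets us shrink $U$ until
$$\|n_\zeta-1\|_\infty\le\tfrac12\qquad(\zeta\in U).$$

Choose a continuous $\psi\colon\mathbb C\to\mathbb R$ with $\psi(0)=0$ and $\psi(z)=\operatorname{Arg}z$ for $|z-1|\le\frac12$. As $B$ is commutative, $\psi(b)$ is a self-adjoint element of $B$. So $n$ is joined to $m=ne^{-i\psi(b)}$. For $\zeta\in U$, formula (5) gives $m_\zeta=|n_\zeta|$, which is a positive constant. Hence $\operatorname{supp}m\cap G_{s(\zeta)}=\{\zeta\}$ for all $\zeta\in U$.

Finally, take $d\in C_c(s(U))$ with $d(x)=1$. Then $md$ is a bump at $\gamma$, and the path $m(1-t+td)$ joins $m$ to it in $N_x$. ∎

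The groupoid structure can now be read off.

**Corollary 6.** *The maps $w_x\colon N_x\to G_x$ are onto, and their fibres are the path components of $N_x$. Moreover, for $n\in N_x$ and $y=\alpha_n(x)$:*

* (a) *$w_x(n)$ has range $y$, and $c(w_x(n))$ is the degree of $n$.*
* (b) *If $m\in N_y$, then $mn\in N_x$ and $w_x(mn)=w_y(m)w_x(n)$. Also $n^*\in N_y$ and $w_y(n^*)=w_x(n)^{-1}$.*
* (c) *The map $z\mapsto w_z(n)$ is continuous on $\operatorname{supp}(n^*n)$.*

*Proof.* The first sentence has just been proved. Part (a) holds because $w_x(n)$ lies in the coset of $n$ at $x$.

Choose paths $n_t$ in $N_x$ and $m_t$ in $N_y$ from $n$ and $m$ to bumps $n_1$ and $m_1$ at $w_x(n)$ and $w_y(m)$. By (a), $\alpha_{n_t}(x)=y$ for all $t$. So $m_tn_t$ is a path in $N_x$ by (4), and $n_t^*$ is a path in $N_y$ by (1). These paths end at bumps at $w_y(m)w_x(n)$ and $w_x(n)^{-1}$. This proves (b).

By compactness of $[0,1]$, there is a neighbourhood $V$ of $x$ on which every $n_t^*n_t$ is strictly positive. For $z\in V$, the same path $n_t$ lies in $N_z$. Hence $w_z(n)=w_z(n_1)=(s|_{\operatorname{supp}n_1})^{-1}(z)$, which proves (c). ∎

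## 4. Rigidity: parts 1 and 2 of Theorem 1

For part 1, the map $f\mapsto f\circ\kappa$ is a $*$-isomorphism $C_c(G)\to C_c(G')$. It matches the regular representations, the functions supported on units, and the degrees. So it extends to the required $\phi$.

For part 2, identify $X'$ with $X$ by the homeomorphism induced by $\phi|_D$, so that $\phi$ is the identity on $D$. Equivariance gives $\phi(A_g)=A'_g$. Thus $\phi$ restricts to degree-preserving homeomorphisms $N_x\to N'_x$, and $\alpha_{\phi(n)}=\alpha_n$ by (4). Homeomorphisms preserve path components, so by Corollary 6 the formula
$$\kappa\big(w'_x(\phi(n))\big)=w_x(n)\qquad(x\in X,\ n\in N_x)$$
defines a source-preserving bijection $\kappa\colon G'\to G$.

By (a), $\kappa$ preserves ranges and degrees. By (b) it preserves products, and so it fixes each unit. If $f\in C_c(G')$ is a bump, then $\kappa(\gamma)=w_{s(\gamma)}(\phi^{-1}(f))$ for $\gamma\in\operatorname{supp}f$. So $\kappa$ is continuous by (c). By symmetry, so is $\kappa^{-1}$. ∎

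## 5. The extended Weyl groupoid: part 3 of Theorem 1

It remains to check that the relation used in [CRST] is homotopy in $N_x$.

We recall their definition. Let $J_x$ be the closed ideal of $B$ generated by $C_0(X\setminus\{x\})$. For $n\in N_x$ and $m\in N_y$, write $(n,x)\sim(m,y)$ if:

* (R1) $x=y$;
* (R2) $n^*m\in A_1$;
* (R3) $\alpha_n$ and $\alpha_m$ are defined and agree on an open neighbourhood $U$ of $x$;
* (R4) for $d\in D$ with $\operatorname{supp}d\subseteq U$ and $d(x)=1$, the class of
$$u=(n^*n)(x)^{-1/2}\,(m^*m)(x)^{-1/2}\,dn^*md$$
lies in the identity component of the unitary group of $B/J_x$.

The extended Weyl groupoid $\mathcal H=\mathcal H(A,D,\delta_c)$ is the set of classes $[n,x]$. The class $[n,x]$ has source $x$, range $\alpha_n(x)$ and the same degree as $n$. The operations are
$$[m,\alpha_n(x)][n,x]=[mn,x],\qquad[n,x]^{-1}=[n^*,\alpha_n(x)].$$
The basic open sets are $Z(n,V)=\{[n,x]:x\in V\}$, for open $V\subseteq\operatorname{supp}(n^*n)$. We do not assume that any of this is well defined, since that will follow from the proof.

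**The map $b\mapsto b_x$ identifies $B/J_x$ with $C(K_x)$.** It is onto and kills $J_x$. Suppose $b_x=0$, and let $\varepsilon>0$. By Lemma 5 there is $d\in D$ with $0\le d\le1$ and $d(x)=1$, supported where $\|b_y\|_\infty<\varepsilon$. Then $\|bd\|\le\varepsilon$. For an approximate unit $(d_i)$ in $D$ we have $b-bd=\lim_i b\,d_i(1-d)\in J_x$. Hence $b\in J_x$.

**For $n,m\in N_x$, conditions (R2) and (R3) hold if and only if $n$ and $m$ have the same coset at $x$.** The set $W=(\operatorname{supp}n)^{-1}\operatorname{supp}m$ is open and contains $\operatorname{supp}(n^*m)$, and $c$ is constant on it. Each $\beta\in W$ satisfies
$$\alpha_n(r(\beta))=\alpha_m(s(\beta)).\tag{6}$$

If the cosets agree, then $W$ meets $I_x$. So $c=1$ on $W$, which gives (R2). By (6), condition (R3) holds with $U=s(W\cap I)$.

Conversely, assume (R2) and (R3). Corollary 6(b) gives $n^*m\in N_x$. In particular $n^*m\ne0$, so $c=1$ on $W$. By (6), (R3) and injectivity of $\alpha_n$, the open set $W\cap s^{-1}(U)$ consists of isotropy. It therefore lies in $I$. This shows that the cosets agree, and also that $u\in B$.

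**We have $(n,x)\sim(m,x)$ if and only if $w_x(n)=w_x(m)$.** Either condition forces the cosets to agree, so assume that they do. Put $\gamma=w_x(n)$. By (3),
$$u_x=\frac{\overline{n_\gamma}\,m_\gamma}{|n_\gamma m_\gamma|}.$$
A unitary in $C(K_x)$ lies in the identity component exactly when it is an exponential. Since $n_\gamma$ is an exponential, (R4) holds exactly when $m_\gamma$ is one. That is the condition $w_x(m)=\gamma$.

It follows that $\sim$ is an equivalence relation and that $[n,x]\mapsto w_x(n)$ is a bijection $\mathcal H\to G$ with inverse $\theta$. By Corollary 6(a) and (b), this bijection carries the stated source, range, degree, product and inverse to those of $G$. In particular they are well defined.

By Corollary 6(c), it carries $Z(n,V)$ to the image of a continuous section of $s$ over $V$. This image is open, because $s$ is a local homeomorphism. The images obtained from bumps $n$ already form a basis for the topology of $G$. So the sets $Z(n,V)$ form a basis for a topology on $\mathcal H$, and $\theta$ is a homeomorphism. ∎
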